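# Dimension and growth under arbitrary embeddings of uniform Roe algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Braga, Farah and Vignati asked whether asymptotic dimension is monotone under embeddings of uniform Roe algebras which do not preserve the compact operators. We show that, if $Y$ has subexponential growth, every embedding $C^*_u(X)\to C^*_u(Y)$ forces a rational version of the asymptotic dimension of $X$ to be at most $\operatorname{asdim}(Y)$. We also show that the volume growth of graphs is monotone under all embeddings. Consequently, the answer is positive if $Y=\mathbb Z^n$, and also if $X$ is a finitely generated group and $Y$ is a virtually nilpotent one. The answer is negative in general, even for spaces of polynomial growth.

## 1. Introduction

The uniform Roe algebra $C^*_u(X)$ of a uniformly locally finite (u.l.f.) metric space $X$ is the norm closure of the finite propagation operators on $\ell_2(X)$ (see Section 2 for definitions). Its isomorphism class determines $X$ up to coarse equivalence [2], and even up to bijective coarse equivalence [21]. This paper concerns what an *embedding*, that is, an injective $*$-homomorphism $C^*_u(X)\to C^*_u(Y)$, says about the two spaces.

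The subject was opened by Braga, Farah and Vignati. They proved that $\operatorname{asdim}(X)\le\operatorname{asdim}(Y)$ if there is an embedding sending compact operators to compact operators [5, Corollary 1.3]. Later work treats embeddings with large range [3] and with hereditary range [24]. In all these results, points of $X$ correspond to projections of finite rank. The following is the dimension part of [5, Problem 8.1].

**Problem 1.1.** Let $X$ and $Y$ be u.l.f. metric spaces such that $C^*_u(X)$ embeds into $C^*_u(Y)$. Must $\operatorname{asdim}(X)\le\operatorname{asdim}(Y)$?

An arbitrary embedding may spread a point of $X$ over an infinite subset of $Y$, so there is no evident map from $X$ to $Y$. As far as we know, it was not even known whether $C^*_u(\mathbb Z^2)$ embeds into $C^*_u(\mathbb Z)$.

Our answer depends on a choice of coefficients. Let $A$ be a finite metric space. Its Rips complex $P_r(A)$ has as simplices the subsets of diameter at most $r$. Call $f:A\to\mathbb R^m$ *$\varepsilon$-slow* if $|f(a)-f(b)|\le\varepsilon$ whenever $d(a,b)\le1/\varepsilon$. We extend $f$ affinely to $P_r(A)$ and put $A_f=\{a: |f(a)|\ge1\}$. If $\varepsilon<\min\{1,1/r\}$, then $f$ maps $P_r(A_f)$ into $\mathbb R^m\setminus\{0\}$.

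**Definition 1.2.** Let $\mathbb F$ be a field and $m\ge1$.

1. A map $f$ as above is *$\mathbb F$-essential at scale $r$* if some class $z\in H_{m-1}(P_r(A_f);\mathbb F)$ vanishes in $P_r(A)$, while $f_*z\ne0$ in $H_{m-1}(\mathbb R^m\setminus\{0\};\mathbb F)$.
2. A space $X$ is *$\mathbb F$-essential in dimension $m$* if there is $r>0$ such that, for all small $\varepsilon>0$, some finite $A\subset X$ carries an $\varepsilon$-slow map to $\mathbb R^m$ which is $\mathbb F$-essential at scale $r$.
3. The *essential dimension* $\operatorname{ed}_{\mathbb F}(X)$ is the supremum of such $m$, and is $0$ if there are none.

This is a large scale form of Alexandroff's essential maps, close in spirit to hypersphericity [12] and to asymptotic cohomological dimension [8]. We always have $\operatorname{ed}_{\mathbb F}(X)\le\operatorname{asdim}(X)$. For virtually polycyclic groups, $\operatorname{ed}_{\mathbb Q}$ and $\operatorname{asdim}$ both equal the Hirsch length (Section 5).

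**Theorem 1.3.** *Let $X$ and $Y$ be u.l.f. metric spaces. Assume that $Y$ has subexponential growth or, more generally, is supramenable. If $C^*_u(X)$ embeds into $C^*_u(Y)$, then $\operatorname{ed}_{\mathbb Q}(X)\le\operatorname{asdim}(Y)$.*

No continuity, rank or range condition is imposed on the embedding. We also prove that the volume growth of graphs is monotone, with no hypothesis on $Y$ (Theorem 3.1). This leads to positive answers to Problem 1.1.

**Corollary 1.4.**

1. *If $X$ is u.l.f. and $C^*_u(X)$ embeds into $C^*_u(\mathbb Z^n)$, then $\operatorname{asdim}(X)\le n$. In particular, $C^*_u(\mathbb Z^m)$ embeds into $C^*_u(\mathbb Z^n)$ if and only if $m\le n$.*
2. *Let $G$ and $H$ be finitely generated groups, with $H$ virtually nilpotent. If $C^*_u(G)$ embeds into $C^*_u(H)$, then $G$ is virtually nilpotent, its growth degree is at most that of $H$, and $\operatorname{asdim}(G)\le\operatorname{asdim}(H)$.*

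Growth alone does not give the last inequality. For instance, the filiform group of Hirsch length $4$ has growth degree $7$, yet its uniform Roe algebra contains no copy of $C^*_u(\mathbb Z^5)$.

For unital embeddings we can allow exponential growth. The next result is analogous to the theorems of Shalom [19] and Sauer [17] on coarse embeddings of amenable groups.

**Theorem 1.5.** *Let $G$ be a finitely generated group and let $Y$ be an amenable u.l.f. metric space. If there is a unital strongly continuous embedding $C^*_u(G)\to C^*_u(Y)$, then $\operatorname{ed}_{\mathbb Q}(G)\le\operatorname{asdim}(Y)$. In particular, Hirsch length is monotone under such embeddings between uniform Roe algebras of virtually polycyclic groups.*

Rational coefficients cannot be dispensed with, and the general answer to Problem 1.1 is negative.

**Theorem 1.6.** *There are u.l.f. metric spaces $X$ and $Y$ of polynomial growth, with*
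$$\operatorname{asdim}(Y)\le1<2\le\operatorname{ed}_{\mathbb F_2}(X)\le\operatorname{asdim}(X),$$
*and a unital strongly continuous embedding $C^*_u(X)\to C^*_u(Y)$.*

The proofs of Theorems 1.3 and 1.5 have two steps. In Section 4 we replace the missing map $X\to Y$ by a pair of maps $X\leftarrow Z\to Y$, where the first is a coarse quotient and the second is uniformly finite-to-one. In Section 5 we show that a drop in rational dimension forces the unit of a certain corner to be torsion in $K_0$, which a trace rules out. Theorem 1.6 is proved in Section 6. Its geometry is a large scale version of Kolmogorov's dimension-raising map onto a Pontryagin surface [13]. Section 7 lists some questions.

## 2. Preliminaries

### 2.1. Coarse geometry

Write $B(x,r)$ for closed balls, $A^r$ for the closed $r$-neighborhood of $A$, and $\beta_X(r)=\sup_x|B(x,r)|$. The space $X$ is *u.l.f.* if $\beta_X$ is finite valued. Polynomial and subexponential growth refer to $\beta_X$. Groups carry left invariant word metrics.

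We have $\operatorname{asdim}(X)\le n$ if, for each $r$, the space $X$ has a uniformly bounded cover consisting of $n+1$ families, in each of which distinct members are more than $r$ apart. A map is *coarse* if it sends pairs at bounded distance to pairs at bounded distance. If $Z\to Y$ is a uniformly finite-to-one coarse map of u.l.f. spaces, then $\operatorname{asdim}(Z)\le\operatorname{asdim}(Y)$ [5, Proposition 2.5].

A coarse surjection $\pi:Z\to X$ is a *coarse quotient* in the sense of [23] provided that, for every $r$, there is $R$ with
$$B(\pi(z),r)\subset\pi(B(z,R))\quad\text{for all }z\in Z.\tag{2.1}$$

A u.l.f. space is *amenable* if for all $r,\varepsilon>0$ it has a finite nonempty subset $F$ with $|F^r|\le(1+\varepsilon)|F|$. It is *supramenable* if all its nonempty subspaces are amenable. Subexponential growth implies supramenability: in a nonamenable subspace, the cardinalities of concentric balls grow exponentially.

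### 2.2. Uniform Roe algebras

An operator $a$ on $\ell_2(X)$ has *propagation at most $r$* if its matrix entries $a_{xx'}$ vanish whenever $d(x,x')>r$. Let $e_{xx'}$ be the matrix unit sending $\delta_{x'}$ to $\delta_x$, and let $\chi_A$ be the projection onto $\ell_2(A)$. We repeatedly use the *block estimate*: a block matrix with at most $k$ nonzero blocks in each row and column, each of norm at most $\varepsilon$, has norm at most $k\varepsilon$.

Finite asymptotic dimension implies property A [14]. We use property A only through *operator norm localization* [16, Theorem 4.1]. This says that for each $R$ there is $s$ such that every $b$ of propagation at most $R$ satisfies $\|b\xi\|\ge\|b\|/2$ for some unit vector $\xi$ whose support has diameter at most $s$.

An operator is *$\varepsilon$-$R$-approximable* if it lies within $\varepsilon$ of an operator of propagation at most $R$. A bounded family is *equi-approximable* if for each $\varepsilon$ a single $R$ works for all its members. The equi-approximable families with a given index set form a C\*-algebra.

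The next lemma is a version of [4, Lemma 4.9] which requires no continuity.

**Lemma 2.1.** *Let $X$ and $Y$ be u.l.f. and let $\Phi:C^*_u(X)\to C^*_u(Y)$ be an embedding. For each $r$, the family $\{\Phi(e_{xx'}):d(x,x')\le r\}$ is equi-approximable.*

*Proof.* Suppose first that the projections $p_x=\Phi(e_{xx})$ are not equi-approximable. Each of them belongs to $C^*_u(Y)$. Hence there are $\varepsilon>0$ and distinct points $x_n$ such that $p_{x_n}$ is not $\varepsilon$-$n$-approximable. By Hahn–Banach, there are norm one functionals $\varphi_n$ which vanish on the operators of propagation at most $n$ and satisfy $|\varphi_n(p_{x_n})|\ge\varepsilon$.

The formula
$$\mu_n(M)=\varphi_n\big(\Phi(\chi_{\{x_k:k\in M\}})\big)$$
defines finitely additive measures on $\mathbb N$ of variation at most $1$. Rosenthal's lemma [7, Lemma I.4.1] gives an infinite $M$ with $|\mu_n|(M\setminus\{n\})<\varepsilon/2$ for all $n\in M$. Thus $|\mu_n(M)|>\varepsilon/2$ for all $n\in M$. This contradicts $\Phi(\chi_{\{x_k:k\in M\}})\in C^*_u(Y)$.

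Now let $a\in C^*_u(X)$ have entry $1$ at the pairs with $d(x,x')\le r$, and $0$ elsewhere. For those pairs, $\Phi(e_{xx'})=p_x\Phi(a)p_{x'}$, and the lemma follows. ∎

**Lemma 2.2.** *If $W$ is u.l.f. and amenable, then $C^*_u(W)$ has a tracial state $\tau$ with $\tau(a)\ge\inf_w a_{ww}$ for all $a\ge0$.*

*Proof.* Choose finite nonempty sets $F_n$ with $|F_n^n|\le(1+1/n)|F_n|$. Let $\tau$ be a limit, along a free ultrafilter, of the states $|F_n|^{-1}\operatorname{Tr}(\chi_{F_n}\,\cdot\,)$. If $a$ and $b$ have propagation at most $r$, then
$$|\operatorname{Tr}(\chi_F[a,b])|\le2\|a\|\|b\|\beta_W(r)|F^r\setminus F|.$$
So $\tau$ is tracial. ∎

## 3. Embeddings and growth

Composing finite propagation approximations along a path accumulates errors. The proof below avoids this by using a condition which is restored exactly after each step.

**Theorem 3.1.** *Let $X$ be a connected graph of bounded degree, let $Y$ be u.l.f., and let $\Phi:C^*_u(X)\to C^*_u(Y)$ be an embedding. There is $C>0$ with the following property. For all $x_0\in X$, $y_0\in Y$ and positive integers $k\le\operatorname{rank}\Phi(e_{x_0x_0})$, there is $\rho$ such that*
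$$k\,|B(x_0,r)|\le4\,|B(y_0,Cr+\rho)|\quad\text{for all }r\in\mathbb N.$$

*Proof.* Put $p_x=\Phi(e_{xx})$. By Lemma 2.1, choose $C$ so that $\Phi(e_{x'x})$ is $\frac16$-$C$-approximable whenever $x$ and $x'$ are adjacent. Call a finite $F\subset Y$ *large for $x$* if $\ell_2(F)$ has a $k$-dimensional subspace $L$ on which $\|p_x\eta\|\ge\|\eta\|/2$.

Fix a $k$-dimensional subspace $L_0$ of the range of $p_{x_0}$. Choose $F=B(y_0,\rho)$ so that $\|\chi_F\xi\|\ge\|\xi\|/2$ on $L_0$. For nonzero $\xi\in L_0$,
$$\|p_{x_0}\chi_F\xi\|\ge\frac{\langle\chi_F\xi,\xi\rangle}{\|\xi\|}\ge\frac{\|\chi_F\xi\|}2.$$
So $\chi_FL_0$ shows that $F$ is large for $x_0$.

Suppose now that $F$ is large for $x$, as witnessed by $L$, and let $x'$ be adjacent to $x$. Put $v=\Phi(e_{x'x})$. Pick $b$ of propagation at most $C$ with $\|v-b\|\le1/6$. For $\eta\in L$ we have $\|v\eta\|=\|p_x\eta\|\ge\|\eta\|/2$, and hence $\|b\eta-v\eta\|\le\|v\eta\|/3$. Since $p_{x'}v=v$,
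$$\|p_{x'}b\eta\|\ge\tfrac23\|v\eta\|\ge\tfrac12\|b\eta\|.$$
In particular $b$ is injective on $L$, and $bL$ shows that $F^C$ is large for $x'$.

By induction, $E=B(y_0,Cr+\rho)$ is large for every $x\in B(x_0,r)$. Thus $\operatorname{Tr}(\chi_Ep_x\chi_E)\ge k/4$ for each such $x$. As the $p_x$ are mutually orthogonal, these traces add up to at most $|E|$. ∎

**Corollary 3.2.** *Let $G$ and $H$ be finitely generated groups, with $H$ virtually nilpotent. Let $\Phi:C^*_u(G)\to C^*_u(H)$ be an embedding.*

1. *The group $G$ is virtually nilpotent, and its growth degree is at most that of $H$.*
2. *If the degrees are equal, then $\Phi$ sends compact operators to compact operators.*
3. *If the degrees are equal and both groups are torsion-free nilpotent, then their asymptotic cones are isomorphic.*

*Proof.* Item (1) follows from Theorem 3.1 and Gromov's theorem [11]. If both degrees equal $D$, then balls in both groups have cardinality comparable to $r^D$. Letting $r\to\infty$ in Theorem 3.1 bounds $k$. So each $\Phi(e_{xx})$ has finite rank, which gives (2).

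For (3), note that $H$ has property A. By (2) and [5, Theorem 1.2], $G$ is a finite union of sets each admitting an injective coarse map into $H$. Piecewise syndeticity is partition regular [10, Section 4.4]. So one of these sets, say $T$, has a neighborhood $T^R$ containing balls $B(g_n,n)$ for all $n$.

Let $G'$ be a finite index subgroup whose distinct elements are more than $2R$ apart. For $\gamma\in G'\cap B(1,n)$, choose a point of $T$ within $R$ of $g_n\gamma$ and map it to $H$. Translate the resulting map so that it sends $1$ to $1$. These maps are injective and uniformly coarse. A subsequence therefore converges pointwise to an injective Lipschitz map $G'\to H$. By [6, Theorem 1.2], such a map between torsion-free nilpotent groups of equal growth degree forces their asymptotic cones to be isomorphic. ∎

## 4. Embeddings and coarse quotients

We now pass from an arbitrary embedding to one which is fibered over $X$. The sets $Z_x$ below, and the use of norm localization to control them, go back to the study of isomorphisms in [20] and [22, Section 6]. The isometry $V$ is a variant of the one used in [3, Section 5] to describe strongly continuous embeddings.

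**Theorem 4.1.** *Let $X$ and $Y$ be u.l.f., assume that $Y$ has property A, and let $\Phi:C^*_u(X)\to C^*_u(Y)$ be an embedding. Put $p_x=\Phi(e_{xx})$ and*
$$Z_x=\{y:\|p_x\delta_y\|\ge\delta\},\qquad Z=\{(x,y):y\in Z_x\}.$$
*Give $Z\subset X\times Y$ the maximum metric. For every sufficiently small $\delta>0$, the following hold.*

1. *The projection $Z\to Y$ is at most $\delta^{-2}$-to-one.*
2. *The projection $\pi:Z\to X$ is surjective and satisfies (2.1).*
3. *There is an embedding $\Psi:C^*_u(X)\to C^*_u(Z)$ with $\Psi(e_{xx})\le\chi_{\pi^{-1}(x)}$. For each $r$, it sends the contractions of propagation at most $r$ to an equi-approximable family.*
4. *Every diagonal entry of $\Psi(1)$ is at least $\delta^2$.*
5. *Viewed as an element of $C^*_u(Z_x)\subset C^*_u(Y)$, the projection $\Psi(e_{xx})$ is Murray–von Neumann equivalent to $p_x$ in $C^*_u(Y)$.*

*Proof.* Item (1) holds because $\sum_x\|p_x\delta_y\|^2\le1$.

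By Lemma 2.1, there is $R_0$ such that every $p_x$ is $\frac1{20}$-$R_0$-approximable. Let $s$ be given by norm localization for $R_0$, and assume that $\delta\sqrt{\beta_Y(s)}\le1/20$.

Fix $x$, put $D=Y\setminus Z_x$, and let $b$ be an approximant to $p_x$. Choose a unit vector $\xi$, with support of diameter at most $s$, such that $\|b\chi_D\xi\|\ge\|b\chi_D\|/2$. By Cauchy–Schwarz, $\|p_x\chi_D\xi\|\le\delta\sqrt{\beta_Y(s)}\le1/20$. Hence $\|b\chi_D\|\le1/5$ and $\|p_x\chi_D\|\le1/4$.

It follows that $Z_x\ne\emptyset$ and that $p_x\chi_{Z_x}p_x\ge p_x/2$. Define
$$w_x=\chi_{Z_x}p_x\,(p_x\chi_{Z_x}p_x)^{-1/2},$$
where the inverse is taken in the corner of $p_x$. By functional calculus, $(w_x)_{x\in X}$ is equi-approximable. Moreover, $w_x^*w_x=p_x$, and $q_x=w_xw_x^*$ is the range projection of the contraction $\chi_{Z_x}p_x$. Therefore
$$\chi_{Z_x}p_x\chi_{Z_x}\le q_x\le\chi_{Z_x}.\tag{4.1}$$

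Fix $x_0\in X$ and let $\mathcal H$ be the range of $p_{x_0}$. Define an isometry
$$V:\ell_2(X)\otimes\mathcal H\to\ell_2(Z)=\bigoplus_x\ell_2(Z_x)$$
by sending $\delta_x\otimes\xi$ to the vector $w_x\Phi(e_{xx_0})\xi$ in the summand indexed by $x$. Put $\Psi(a)=V(a\otimes1)V^*$. The $(x,x')$ block of $\Psi(a)$ is
$$a_{xx'}\,w_x\Phi(e_{xx'})w_{x'}^*.$$

Let $a$ be a contraction of propagation at most $r$. By Lemma 2.1, all these blocks are $\varepsilon$-$R$-approximable for some $R=R(r,\varepsilon)$. Compress the approximants to $Z_x\times Z_{x'}$ and apply the block estimate. This shows that $\Psi(a)$ is $\beta_X(r)\varepsilon$-$\max\{r,R\}$-approximable. Since $\Psi(e_{xx})=q_x$, we obtain (3) and (5). Item (4) follows from (4.1).

It remains to prove (2.1). Let $(x,y)\in Z$ and $d(x,x')\le r$. The operator $w_{x'}\Phi(e_{x'x})$ sends $\delta_y$ to a vector in $\ell_2(Z_{x'})$ of norm $\|p_x\delta_y\|\ge\delta$. It is $\frac\delta2$-$R$-approximable for some $R$ independent of $x$, $x'$ and $y$. Hence $Z_{x'}$ meets $B(y,R)$, as required. ∎

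*Proof of Corollary 1.4(1).* We may assume $n\ge1$. Apply Theorem 4.1 with $Y=\mathbb Z^n$. Fix $r$, and let $X_r$ be the graph joining points of $X$ at distance at most $r$. Take $R$ as in (2.1). Lifting paths one step at a time shows that balls of radius $t\ge1$ in $X_r$ have at most $\delta^{-2}\beta_Y(Rt)=O(t^n)$ points.

Enumerate the components of $X_r$, and attach the $i$-th one by an edge to the vertex $2^i$ of a ray. The resulting connected graph has growth $O(t^n\log t)$. By Papasoglu's theorem [15], a connected graph with growth $o(t^{n+1})$ has asymptotic dimension at most $n$.

Take a uniformly bounded cover of this graph by $n+1$ families, in each of which distinct members are more than $1$ apart. Intersect its members with the components of $X_r$. This gives the required cover of $X$ at scale $r$.

For the last assertion, $\operatorname{asdim}(\mathbb Z^m)=m$, and for $m\le n$ the inclusion $\mathbb Z^m\subset\mathbb Z^n$ induces an embedding. ∎

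## 5. Embeddings and rational dimension

In Definition 1.2 we may assume that $f$ takes values in the closed unit ball. Indeed, composing with the radial retraction preserves slowness and $A_f$. On each simplex of $P_r(A_f)$, the old and new values lie in a common open half-space not containing $0$. So the map $f_*$ is also unchanged.

**Lemma 5.1.** *Let $\operatorname{asdim}(Z)<m$. There is $c\in(0,1)$ such that, for every $\lambda>0$, the following holds for all sufficiently small $\varepsilon>0$. If $W\subset Z$ and $f$ is an $\varepsilon$-slow map from $W$ to the unit ball of $\mathbb R^m$, then there is a $\lambda$-Lipschitz map $g:W\to\mathbb R^m$ with*
$$|g-f|\le1/8\quad\text{and}\quad c\le|g|\le2.$$

*Proof.* Choose a finite set $\Lambda$ in the ball of radius $2$ with two properties. Every point of the unit ball is within $1/16$ of $\Lambda$, and any $m$ or fewer distinct elements of $\Lambda$ are linearly independent. Let $c\in(0,1)$ be a lower bound for the norms of all convex combinations of at most $m$ elements of $\Lambda$.

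Put $L=8m/\lambda$. Cover $Z$ by $m$ families of sets of diameter at most some $D$, such that distinct members of a family are more than $2L$ apart. Let $\varepsilon\le\min\{1/16,1/(D+L)\}$.

Intersect this cover with $W$. For each nonempty member $U$, choose $v_U\in\Lambda$ within $1/16$ of a point of $f(U)$. Put
$$\psi_U(w)=\max\{0,1-d(w,U)/L\},\qquad g=\frac{\sum_U\psi_Uv_U}{\sum_U\psi_U}.$$
At each point, at most $m$ of the $\psi_U$ are nonzero, and their sum is at least $1$. Thus $c\le|g|\le2$. If $\psi_U(w)\ne0$, then $|f(w)-v_U|\le1/8$, so $|g-f|\le1/8$.

Finally, $w\mapsto(\psi_U(w))_U$ is $2m/L$-Lipschitz into $\ell_1$, and normalizing at most doubles this constant. So $g$ is $8m/L$-Lipschitz. ∎

**Proposition 5.2.** *For every field $\mathbb F$ and u.l.f. space $X$, we have $\operatorname{ed}_{\mathbb F}(X)\le\operatorname{asdim}(X)$.*

*Proof.* Let $m>\operatorname{asdim}(X)$ and $r>0$. Apply Lemma 5.1 with $\lambda r<c$ to a sufficiently slow map $f$ on a finite set $A$. The affine extension of $g$ avoids $0$ on all of $P_r(A)$. On $P_r(A_f)$ it is linearly homotopic to $f$ within $\mathbb R^m\setminus\{0\}$. Hence $f$ is not essential. ∎

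**Proposition 5.3.** *If $G$ is virtually polycyclic of Hirsch length $m$, then $\operatorname{ed}_{\mathbb Q}(G)=\operatorname{asdim}(G)=m$.*

*Proof.* We have $\operatorname{asdim}(G)=m$ by [9]. So it suffices to show that $G$ is $\mathbb Q$-essential in dimension $m$ when $m\ge1$. A finite index subgroup $\Gamma$ is a cocompact lattice in a simply connected solvable Lie group $S$ of dimension $m$ [18, Theorems 3.1 and 4.28]. Give $S$ a left invariant Riemannian metric.

We claim that for each $\eta>0$ there is a diffeomorphism $F:S\to\mathbb R^m$ with $\|dF\|\le\eta$ on $F^{-1}([-3,3]^m)$. Write $S=N\rtimes\mathbb R$, with coordinates $s=n\exp(tv)$. The coordinate $t$ is a homomorphism, so its differential is bounded. The coordinate $n$ is $N$-equivariant, so its differential is bounded on each slab $|t|\le3L$. Take $F(s)=(F_N(n),t/L)$, choosing first $L$ large and then $F_N$ by induction on the dimension. This proves the claim.

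Triangulate the disc $D=F^{-1}(\{|u|\le2\})$ with simplices of diameter at most $1$. Move each vertex to a nearest point of $\Gamma$. Let $A$ be the set of points obtained, and put $f=F|_A$.

If $\eta$ is small, then $f$ is $\varepsilon$-slow, and we get a simplicial map
$$(D,\partial D)\to(P_r(A),P_r(A_f)),$$
where $r$ is independent of $\varepsilon$. On $\partial D$, its composite with $f$ is within $1$ of $F$, and hence homotopic to $F$ in $\mathbb R^m\setminus\{0\}$. The image of $[\partial D]$ is the required class $z$. ∎

The next proposition is the main step.

**Proposition 5.4.** *Let $Z$, $\pi$ and $\Psi$ be as in Theorem 4.1, and suppose that $\operatorname{asdim}(Z)<\operatorname{ed}_{\mathbb Q}(X)$.*

1. *For some $x\in X$, the projection $p=\Psi(e_{xx})$ has torsion class in $K_0(pC^*_u(Z)p)$.*
2. *If $X$ is a finitely generated group, the same holds for $p=\Psi(\chi_E)$, for some $E\subset X$ with a neighborhood $E^R$ equal to $X$.*

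*Proof.* Choose $m>\operatorname{asdim}(Z)$ such that $X$ is $\mathbb Q$-essential in dimension $m$, and let $r$ witness this.

We recall the Clifford description of the Bott element [1]. There is a real linear map $\gamma:\mathbb R^m\to M_n(\mathbb C)$ with $\gamma(v)^*\gamma(v)=|v|^2$, taking self-adjoint values if $m$ is odd. It defines a class $\kappa\in K^{m-1}(\mathbb R^m\setminus\{0\})$, where degrees are read modulo $2$ and the space is identified up to homotopy with a sphere. For even $m$, this is the class of the invertible function $\gamma$. For odd $m$, it is the class of the positive spectral projection of $\gamma$. In both cases, $\operatorname{ch}(\kappa)$ pairs nontrivially with $\widetilde H_{m-1}(\mathbb R^m\setminus\{0\};\mathbb Q)\cong\mathbb Q$.

*Choice of constants.* Let $c$ be given by Lemma 5.1. Choose $R$ such that $\Psi(a)$ is $\frac c{32}$-$R$-approximable for all contractions $a$ of propagation at most $r$. Choose $\lambda>0$ with $2\beta_Z(R)\lambda R\le c/8$. Then take $\varepsilon<\min\{1/2,1/r\}$ small enough for Lemma 5.1.

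Let $f:A\to\mathbb R^m$ be an $\varepsilon$-slow map into the unit ball which is $\mathbb Q$-essential at scale $r$. Let $z$ be a class witnessing this.

*Matrix units.* For (1), let $S$ consist of the identity map of $X$. For (2), let $S$ be a maximal subset of the group such that the translates $sA$, $s\in S$, are pairwise more than $1/\varepsilon$ apart. By maximality, each set $Sa$, $a\in A$, has a neighborhood equal to $X$. In both cases put
$$u_{ab}=\Psi\Big(\sum_{s\in S}e_{sa,sb}\Big)\quad(a,b\in A),\qquad W=\pi^{-1}(SA).$$
The $u_{ab}$ are matrix units supported on $W$, and $u_{aa}\le\chi_{\pi^{-1}(Sa)}$.

The function on $W$ equal to $f(a)$ on $\pi^{-1}(Sa)$ is $\varepsilon$-slow. Let $g$ be its perturbation from Lemma 5.1, and regard $\gamma(g)$ as a multiplication operator on $\ell_2(W)\otimes\mathbb C^n$. We write $u_{ab}$ also for $u_{ab}\otimes1$.

If $d(a,b)\le r$, approximate $u_{ab}$ within $c/32$ by an operator on $\ell_2(W)$ of propagation at most $R$. This operator has norm at most $2$, so the block estimate gives
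$$\|[\gamma(g),u_{ab}]\|\le4\cdot\frac c{32}+2\beta_Z(R)\lambda R\le\frac c4.\tag{5.1}$$

Fix $a_0\in A$. Put $p=u_{a_0a_0}$ and $\mathcal B=pC^*_u(Z)p$, and define
$$T_a=u_{a_0a}\,\gamma(g)\,u_{aa_0}\in M_n(\mathcal B).$$
These elements are self-adjoint if $m$ is odd. They have three further properties.

- **(a)** $\|T_a-p\otimes\gamma(f(a))\|\le1/8$. Indeed, $|g-f(a)|\le1/8$ on the support of $u_{aa}$.
- **(b)** $\|T_a-T_b\|\le c/4$ if $d(a,b)\le r$. Indeed, $T_b-T_a=u_{a_0b}[\gamma(g),u_{ba}]u_{aa_0}$, and (5.1) applies.
- **(c)** $T_a$ is invertible in $M_n(\mathcal B)$, with $\|T_a^{-1}\|\le4/(3c)$. Indeed, $\gamma(g)$ and its adjoint are bounded below by $c$. By (5.1), their compressions to the range of $u_{aa}$ are bounded below by $3c/4$.

*The obstruction.* Put $P=P_r(A)$ and $P'=P_r(A_f)$, and extend $a\mapsto T_a$ affinely to $P$. By (b) and (c), $T$ is invertible everywhere. It thus defines a class in $K_{m-1}(C(P)\otimes\mathcal B)$, in the same way as $\gamma$ defines $\kappa$.

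On $P'$ we have $|f|\ge1/2$. So, by (a), the straight line from $T$ to $p\otimes\gamma(f)$ consists of invertible elements, which are self-adjoint if $m$ is odd. Therefore
$$[T]\big|_{P'}=f^*\kappa\times[p]\quad\text{in }K_{m-1}(C(P')\otimes\mathcal B).\tag{5.2}$$

For every finite complex $Q$, the external product is a natural isomorphism
$$K^*(Q)\otimes K_*(\mathcal B)\otimes\mathbb Q\longrightarrow K_*(C(Q)\otimes\mathcal B)\otimes\mathbb Q.$$
This Künneth formula follows by induction on cells, and needs no separability.

Suppose that $[p]$ is not torsion. Choose a $\mathbb Q$-linear functional on $K_*(\mathcal B)\otimes\mathbb Q$ which vanishes on $K_1$ and sends $[p]$ to $1$. Applying it to (5.2), we find that $f^*\kappa\in K^{m-1}(P')\otimes\mathbb Q$ is restricted from $P$. So is its Chern character. Since $z$ vanishes in $P$,
$$\langle\operatorname{ch}(\kappa),f_*z\rangle=\langle\operatorname{ch}(f^*\kappa),z\rangle=0.$$
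But $f_*z$ is a nonzero reduced homology class, a contradiction. This proves (1) with $x=a_0$, and (2) with $E=Sa_0$. ∎

By Theorem 4.1(5), the corner in Proposition 5.4(1) is isomorphic to the corner of $\Phi(e_{xx})$ in $C^*_u(Y)$. So, with no amenability assumption, an embedding with $\operatorname{asdim}(Y)<\operatorname{ed}_{\mathbb Q}(X)$ makes the unit of that corner torsion in its $K_0$-group.

*Proof of Theorem 1.3.* Suppose that $\operatorname{asdim}(Y)<\operatorname{ed}_{\mathbb Q}(X)$. Then $Y$ has property A, so Theorem 4.1 applies, and $\operatorname{asdim}(Z)\le\operatorname{asdim}(Y)$. Let $p=\Psi(e_{xx})$ be given by Proposition 5.4(1). Its corner is $pC^*_u(Z_x)p$.

The subspace $Z_x\subset Y$ is amenable. By Lemma 2.2 and Theorem 4.1(4), $C^*_u(Z_x)$ has a tracial state with $\tau(p)\ge\delta^2$. It induces a homomorphism from $K_0$ of the corner to $\mathbb R$ which does not vanish on $[p]$. This contradicts the fact that $[p]$ is torsion. ∎

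*Proof of Corollary 1.4(2).* Combine Corollary 3.2(1), Theorem 1.3 and Proposition 5.3. ∎

*Proof of Theorem 1.5.* Suppose that $\operatorname{asdim}(Y)<\operatorname{ed}_{\mathbb Q}(G)$. The projections $p_x$ sum strongly to $1$, and all their subsums lie in $C^*_u(Y)$. By [2, Corollary 3.3], these conditions imply that
$$\inf_y\sup_x\|p_x\delta_y\|>0.$$
So we may choose $\delta$ in Theorem 4.1 so that $Z\to Y$ is surjective. This map is $1$-Lipschitz and uniformly finite-to-one. Taking preimages of Følner sets therefore shows that $Z$ is amenable.

By Lemma 2.2 and Theorem 4.1(4), $C^*_u(Z)$ has a tracial state with $\tau(\Psi(1))>0$. Let $E$ be given by Proposition 5.4(2). Finitely many right translates $Eg$ cover $G$, and each $\chi_{Eg}$ is equivalent to $\chi_E$ in $C^*_u(G)$. Hence $\tau(\Psi(\chi_E))>0$, which is again a contradiction. The last assertion follows from Proposition 5.3. ∎

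## 6. An embedding into a space of smaller dimension

This section proves Theorem 1.6. The space $X$ is built from Möbius bands at all scales, and $Y$ unwinds all of them.

### 6.1. The spaces

All triangulated surfaces carry the length metric in which the triangles are equilateral of side $1$. We view $\mathbb{RP}^2$ as the set of pairs $\{s,-s\}\subset S^2$, with distance $\min|s\mp s'|$. Fix $o\in S^2$.

Subdivide a triangle $\Delta$ into $16$ equal triangles. Replace the central one by the six-vertex triangulation of $\mathbb{RP}^2$ with one open triangle removed. The result is a Möbius band $M$ with $24$ triangles. We fix three maps.

- **The map $\varphi:M\to\Delta$.** It is the natural map on the $15$ remaining triangles. It sends the inserted piece simplicially to the central triangle, fixing its boundary. It is $\frac12$-Lipschitz, and it identifies $\partial M$ with $\partial\Delta$.
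- **The map $h:M\to\mathbb{RP}^2$.** It is Lipschitz, equal to $\{\pm o\}$ on $\partial M$, and nontrivial on $\pi_1$. Such a map exists because $M/\partial M\cong\mathbb{RP}^2$.
- **The map $\rho:\widetilde M\to\partial\Delta$.** Here $\widetilde M=\{(t,s):s\in h(t)\}$ is the double cover of $M$, which is an annulus. The two lifts of the loop $\partial M$ represent the same generator of $\pi_1(\widetilde M)$. So there is a Lipschitz map $\rho$ with $\rho(t,\pm o)=\varphi(t)$ for $t\in\partial M$.

Given a triangulated surface $K$, let $\widehat K$ be obtained by replacing each triangle by a copy of $M$. The three maps glue together to give
$$\varphi:\widehat K\to K,\qquad h:\widehat K\to\mathbb{RP}^2,\qquad\rho:\{(t,s):s\in h(t)\}\to K^{(1)}.$$
Their Lipschitz constants, for the length metrics, do not depend on $K$.

Put $\Sigma_0=\Delta$ and $\Sigma_{n+1}=\widehat{\Sigma_n}$. All vertex degrees are at most $9$. The composite $\varphi^k:\Sigma_n\to\Sigma_{n-k}$ is $2^{-k}$-Lipschitz, and the preimage of a triangle is a connected union of $24^k$ triangles.

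Let $X_n$ be the vertex set of $\Sigma_n$, with the induced metric. Let $X=\bigsqcup_{n\ge1}X_n$, where points of $X_n$ and $X_{n'}$, $n\ne n'$, are at distance $24^{\max\{n,n'\}}$.

For $k\ge1$, define $h_k:X\to\mathbb{RP}^2$ on $X_n$ by $h_k=h\circ\varphi^{k-1}$ if $k\le n$, and by $h_k=\{\pm o\}$ otherwise. There is $C\ge1$ such that
$$h_k\text{ is }C2^{-k}\text{-Lipschitz for every }k.\tag{6.1}$$

Let $Y$ be the set of all $y=(x,(s_k)_k,(i_k)_k)$ with $x\in X$, $s_k\in h_k(x)$ and $i_k\in\{1,2\}$, such that $(s_k,i_k)=(o,1)$ for all large $k$. Its metric is
$$\partial(y,y')=\max\Big\{d(x,x'),\ \sup_k2^k|s_k-s'_k|,\ \sup_k2^k|i_k-i'_k|\Big\}.$$

**Lemma 6.1.** *Both spaces have polynomial growth, and $\operatorname{ed}_{\mathbb F_2}(X)\ge2$.*

*Proof.* A ball of radius $2^k$ in $X_n$ has $O(24^k)$ points. This is clear if $n\le k$. Otherwise $\varphi^k$ maps it into a ball of radius $1$, which meets a bounded number of triangles. The other pieces of $X$ contribute $O(t)$ points to a ball of radius $t$. So $\beta_X$ is polynomially bounded.

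If $\partial(y,y')\le t$, then $y$ and $x'$ determine $(s'_k,i'_k)$ whenever $2^k>t$. Hence $\beta_Y(t)\le t^2\beta_X(t)$ for $t\ge1$.

Identify $\Delta$, by a similarity, with a triangle of side $4$ centered at $0\in\mathbb R^2$. Its boundary avoids the open unit disc. The map $f=\varphi^n:X_n\to\mathbb R^2$ is $4\cdot2^{-n}$-Lipschitz. The circle $\partial\Sigma_n$ lies in $P_1((X_n)_f)$ and is mapped homeomorphically onto $\partial\Delta$. It bounds the surface $\Sigma_n\subset P_1(X_n)$ modulo $2$. Thus $f$ is $\mathbb F_2$-essential at scale $1$. ∎

**Lemma 6.2.** $\operatorname{asdim}(Y)\le1$.

*Proof.* Fix $r\ge1$, and let $k$ be large compared with $r$. For $y$ with $x\in X_n$ and $n\ge k$, put
$$F(y)=\rho(\varphi^{k-1}(x),s_k)\in\Sigma_{n-k}^{(1)}.$$

Suppose that $\partial(y,y')\le r$. Then $x'\in X_n$, and $\varphi^{k-1}(x)$ is joined to $\varphi^{k-1}(x')$ by a path of length at most $2r2^{-k}$. Lift this path to the double cover, starting at $s_k$. The lift ends at a point of $h_k(x')$ close to $s_k$. That point must be $s'_k$, because $|s_k-s'_k|\le r2^{-k}$. Hence $F(y)$ and $F(y')$ are at distance $O(r2^{-k})$, which is less than $1/3$ for large $k$.

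Partition each graph $\Sigma_{n-k}^{(1)}$ into red pieces, the closed balls of radius $1/3$ about the vertices, and blue pieces, the open middle thirds of the edges. Distinct pieces of the same color are at least $1/3$ apart. Color $y$ according to $F(y)$. Color red all points lying over $\bigcup_{n<k}X_n$.

It suffices to bound the diameter of an $r$-chain of points of one color. Such a chain either lies over $\bigcup_{n<k}X_n$, or is mapped by $F$ into a single piece. Since $F(y)$ lies on the boundary of a triangle containing $\varphi^k(x)$, in both cases the $X$-coordinates of the chain have diameter at most some $D$ depending only on $k$.

Let $y^0$ be the first point of the chain, and suppose that $2^j>4(CD+r)$. By (6.1), the coordinate $s_j$ of any point of the chain is within $CD2^{-j}<1/4$ of $s^0_j$ or of $-s^0_j$. A single step moves $s_j$ by less than $1/4$ and does not change $i_j$. So $s_j$ stays near $s_j^0$, and the index $j$ contributes at most $CD$ to the distance from $y^0$. Each remaining index contributes at most $8(CD+r)$. This gives the required bound. ∎

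### 6.2. The embedding

Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices. For $s\in S^2$, put $\sigma(s)=\sum_js^{(j)}\sigma_j$ and $u(s)=\sigma(s)\sigma(o)$. The matrices $u(s)$ are unitary, and
$$u(-s)=-u(s),\qquad u(o)=1,\qquad\|u(s)-u(s')\|=|s-s'|.$$

For $\ell\in\mathbb{RP}^2$, define $U_\ell:\mathbb C^2\oplus\mathbb C^2\to\ell_2(\ell\times\{1,2\})=\ell_2(\ell,\mathbb C^2)$ by
$$U_\ell(\xi,\eta)(s)=\frac{\xi+u(s)\eta}{\sqrt2}\qquad(s\in\ell).$$
By the parallelogram law, $U_\ell$ is unitary. If $d(\ell,\ell')<1$, let $J_{\ell'\ell}$ be the unitary induced by moving each $s\in\ell$ to the nearest point of $\ell'$. The formula for $U_\ell$ gives
$$\|U_{\ell'}U_\ell^*-J_{\ell'\ell}\|=\|U_{\ell'}-J_{\ell'\ell}U_\ell\|\le d(\ell,\ell').\tag{6.2}$$

*Proof of Theorem 1.6.* By Proposition 5.2 and Lemmas 6.1 and 6.2, it only remains to construct the embedding.

Let $e=U_{\{\pm o\}}^*\delta_{(o,1)}$. Let $\mathcal H$ be the infinite tensor product of copies of $\mathbb C^4$ with respect to $e$, and let $Y_x$ be the fiber of $Y$ over $x$. Since $h_k(x)=\{\pm o\}$ for large $k$, the product $\bigotimes_kU_{h_k(x)}$ is a unitary $\mathcal H\to\ell_2(Y_x)$. The direct sum of these unitaries is a unitary $U:\ell_2(X)\otimes\mathcal H\to\ell_2(Y)$.

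Put $\Phi(a)=U(a\otimes1)U^*$. This is a unital, injective and strongly continuous $*$-homomorphism. We must show that it takes values in $C^*_u(Y)$.

Let $a$ be a contraction of propagation at most $r$. The $(x',x)$ block of $\Phi(a)$ is
$$a_{x'x}\bigotimes_kU_{h_k(x')}U^*_{h_k(x)},$$
and all but finitely many factors are the identity. Choose $N$ with $Cr2^{-N}<1$. In each nonzero block, replace the $k$-th factor by $J_{h_k(x')h_k(x)}$ for all $k>N$. By (6.1) and (6.2), this changes the block by at most
$$\sum_{k>N}Cr2^{-k}=Cr2^{-N}.$$

The modified block can connect $y$ to $y'$ only if $i_k=i'_k$ and $2^k|s_k-s'_k|\le Cr$ for all $k>N$. So the modified operator has propagation at most $\max\{Cr,2^{N+1}\}$. By the block estimate, it lies within $\beta_X(r)Cr2^{-N}$ of $\Phi(a)$. Letting $N\to\infty$ shows that $\Phi(a)\in C^*_u(Y)$. ∎

**Remark 6.3.** By [5, Corollary 1.3], no embedding $C^*_u(X)\to C^*_u(Y)$ between these two algebras preserves the compact operators. By Theorem 1.3, $\operatorname{ed}_{\mathbb Q}(X)\le1$. So the dimension lost under the embedding is invisible with rational coefficients.

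## 7. Questions

The spaces in Theorem 1.6 are not groups, and our positive results for groups use rational dimension.

**Problem 7.1.** Let $G$ and $H$ be finitely generated groups of intermediate growth such that $C^*_u(G)$ embeds into $C^*_u(H)$. Is $\operatorname{asdim}(G)\le\operatorname{asdim}(H)$?

We also do not know how large the drop in dimension can be.

**Problem 7.2.** Suppose that $Y$ has subexponential growth and finite asymptotic dimension, and that $C^*_u(X)$ embeds into $C^*_u(Y)$. Must $X$ have finite asymptotic dimension?

Finally, Corollaries 1.4 and 3.2 suggest a complete description for nilpotent groups.

**Problem 7.3.** Let $G$ and $H$ be finitely generated nilpotent groups such that $C^*_u(G)$ embeds into $C^*_u(H)$. Is there a uniformly finite-to-one coarse map $G\to H$?
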